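\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}

\title{A short proof of the central limit theorem for heterogeneous spatial autoregressions on sparse graphons}
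\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a spatial autoregression on a random graph, each response depends on the whole of its connected component. Li and Lunde (2026) proved that the sample mean of such responses on a sparse graphon is nevertheless asymptotically normal, with a variance that depends explicitly on the sampling fraction. We give a short, elementary proof of their theorem. We show that deleting one node changes the population total by a function of that node's latent position, up to an error that vanishes in mean square. One application of the Efron--Stein inequality then linearizes the total, and exchangeability extends the result to every sample. Bounded and heavy-tailed inputs are treated together, without matrix concentration or expansions of higher moments. The argument also needs less: the average degree may diverge arbitrarily slowly, which settles a question left open by Li and Lunde, and the graphon is restricted only through its degree profile.
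\end{abstract}

\section{Introduction}

When outcomes are produced by feedback along a network, a change at one node reaches every node connected to it, and it is not clear that an average of the outcomes should obey a central limit theorem. \citet{LL} showed that it does for a heterogeneous spatial autoregression on a sparse graphon, once the randomness of the graph is taken into account. Their variance formula has a useful consequence: a sample that is a small fraction of the population can be analyzed with the usual $t$-interval, even if no edge is observed.

Their proof is long. It inserts, between the actual responses and their mean-field limit, the responses on the weighted graph of edge probabilities. Two errors must then be controlled, and each is estimated once for bounded inputs and again for heavy-tailed inputs. This takes five appendices. The estimates rely on all degrees concentrating simultaneously, which requires an average degree of order at least $\log N$ in a population of size $N$.

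We show that the intermediate graph can be dispensed with. Subtract from the population total its proposed linear approximation, and call the difference $W$. By the Efron--Stein inequality, $\Var W=o(N)$ as soon as deleting one node changes $W$ by $o(1)$ in mean square. That change is given exactly by a sum over the neighbors of the deleted node, so what remains to be proved is a law of large numbers for a single neighborhood. No rate is needed, and neither is any bound that holds at all nodes at once. The two laws of large numbers that enter, for the responses and for a dual vector, follow from the contraction property of the random walk and the variance of an i.i.d.\ average. H\"older's inequality accounts for hubs and heavy tails.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:related} says which ideas are borrowed. Section~\ref{sec:main} states the theorem and checks that it contains that of \citet{LL}. Section~\ref{sec:proof-outline} lays out the steps of the proof, and Section~\ref{sec:conclusion} concludes. The appendix proves each step in full. The proof of the theorem quotes only textbook inequalities and Lyapunov's central limit theorem.

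\subsection{Model}\label{sec:model}

The model is that of \citet{LL}. The objects $w,\rho,z,\gamma$ below may all depend on $N$.

\begin{definition}[Sparse graphon]
Let $w:[0,1]^2\to[0,\infty)$ be symmetric and measurable with $\iint w=1$, and let $\rho>0$ satisfy $\rho w\le1$. Take independent $\mathrm{Unif}(0,1)$ variables $\xi_1,\dots,\xi_N$, called \emph{types}, and $U_{ij}$, $i<j$. The adjacency matrix $A$ is symmetric, has zero diagonal, and is given for $i<j$ by
\[
A_{ij}=\one\{U_{ij}\le\rho\,w(\xi_i,\xi_j)\}.
\]
\end{definition}

Write $d_i=\sum_jA_{ij}$ for the degrees, and put
\[
D_i=\max(d_i,1),\qquad D=\diag(D_i),\qquad P=D^{-1}A .
\]
Thus $(Pu)_i$ is the average of $u$ over the neighbors of $i$, and is zero if $i$ is isolated.

\begin{definition}[Heterogeneous spatial autoregression]
Let $z,\gamma:[0,1]\to\mathbb R$ be measurable with $\sup|\gamma|<1$. Put $Z_i=z(\xi_i)$, $\gamma_i=\gamma(\xi_i)$ and $\Gamma=\diag(\gamma_i)$. The vector of responses is the unique solution of
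\begin{equation}\label{eq:SAR}
Y=Z+\Gamma PY,\qquad\text{equivalently}\qquad (D-\Gamma A)Y=DZ .
\end{equation}
\end{definition}

The solution exists because $\Gamma P$ is a strict contraction in the maximum norm. We observe the responses on a deterministic set $S\subseteq[N]$ of size $n$, and write $\bar Y_S=n^{-1}\sum_{i\in S}Y_i$ and $\mu_N=\E Y_1$.

\subsection{Related work}\label{sec:related}

\paragraph*{The theorem of Li and Lunde}
The statement, the influence function and the variance formula are due to \citet[Theorem~2.6]{LL}, and theirs is the only earlier proof we know of. Several of our tools come from it: the Efron--Stein inequality applied node by node, an exact identity for the deletion of a node, a dual vector obtained from reversibility, and contraction in degree-weighted norms. Their Lemma~3.3 gives a dual formula for the influence function, although their proof makes no use of it, and their Remark~2.8 notes the two-stage form of the variance. We prove what we need of these facts from scratch. The new steps are to compare the dual vector and the responses directly with their mean-field limits, and to identify the limit of the deletion cost itself. Li and Lunde instead bound the difference between the deletion costs on the actual and on the weighted graph, and linearize the latter graph by a separate argument.

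\paragraph*{Leave-one-out arguments}
The variance inequality goes back to \citet{ES} and \citet{Steele}; the version for graphons is that of \citet{LLS}. Applying it to the difference between a statistic and a linear approximation is an established device; see \citet{Bayle} for cross-validation. Deducing a central limit theorem from the convergence of the cost of adding one point is the method of \citet{KL} and \citet{PY} in geometric probability. Recently, \citet{BK} used the edge version of the inequality to control a resolvent remainder in the study of meeting times on Erd\H{o}s--R\'enyi graphs. Conditioning on the presence of an edge, as we do below, is the standard form of degree biasing.

\paragraph*{Mean-field limits for opinion dynamics}
Equation \eqref{eq:SAR} includes the equilibrium of the model of \citet{FJ}. For a related dynamics on directed networks with communities, \citet{AOC} prove a mean-field approximation that holds whenever the average degree diverges. Proposition~\ref{prop:mf} is a law of large numbers of the same kind. The point here is that such a statement, together with its dual, is enough for the central limit theorem.

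\paragraph*{Summary}
Table~\ref{tab:related} compares the hypotheses of the two proofs.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{llll}
\toprule
 & Input & Average degree & Graphon\\
\midrule
Li--Lunde, setting (B) & bounded & $N\rho\gg\mathsf M_N\log N$ & $w\ge c_0$, $\iint w^{2+\delta}\le K$\\
This paper & bounded & $N\rho\to\infty$ & $g\ge c_0$, $\int g^{2+\delta}\le K$\\
\addlinespace
Li--Lunde, setting (U) & $\int gz^4\le K$ & $N\rho\ge C\log N$ & $w\ge c_0$, $\|w\|_\infty=o(\sqrt N)$, $\int g^4\le K$,\\
 & & & and five more integral bounds\\
This paper & $\int gz^4\le K$ & $N\rho\to\infty$ & $g\ge c_0$, $\int g^{3+\delta}\le K$\\
\bottomrule
\end{tabular}
\caption{Sufficient conditions for the central limit theorem. Here $g(x)=\int w(x,v)\,dv$, $\mathsf M_N=\int(\int w(x,v)^2dv)^2dx$ and $\delta>0$. Both rows for this paper are cases of Assumption~\ref{ass:A}.}
\label{tab:related}
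\end{table}

\section{Main results}\label{sec:main}

\subsection{Conditions}

Let $g(x)=\int_0^1w(x,v)\,dv$ be the degree profile, and let $\pi$ be the probability measure $g(x)\,dx$.

\begin{assumption}\label{ass:A}
There are constants $\bar\gamma<1$, $c_0>0$, $K<\infty$ and $r,s\in(1,\infty)$, not depending on $N$, such that:
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $\sup|\gamma|\le\bar\gamma$.
\item $g\ge c_0$ almost everywhere.
\item $N\rho\to\infty$.
\item $\|g\|_{L^s(\pi)}\le K$ and $\|z\|_{L^r(\pi)}\le K$, where $\dfrac1s+\dfrac2r<1$.
\end{enumerate}
\end{assumption}

\begin{remark}[The conditions of Li and Lunde]\label{rem:LL}
Their conditions (M1)--(M4) are $\sup|\gamma|\le\bar\gamma$, $w\ge c_0$, $\rho w\le1/2$ and $c_0(N-2)\rho\ge C_*\log N$. These give (A1)--(A3). They assume in addition one of two settings.
\begin{itemize}
\item Setting (B) includes a uniform bound on $|z|$ and $\iint w^{2+\delta}\le K$. By Jensen's inequality, $\int g^{1+\delta}d\pi=\int g^{2+\delta}\le K$. So (A4) holds with $s=1+\delta$ and any $r>2(1+\delta)/\delta$.
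\item Setting (U) includes $\int gz^4\le K$ and $\int g^4\le K$. So (A4) holds with $s=3$ and $r=4$.
\end{itemize}
In each case $K$ may have to be enlarged. Their other conditions will not be needed.
\end{remark}

\subsection{The limiting variance}

Define the operator $T$ and the mean-field response $y$ by
\[
(Tf)(x)=\frac1{g(x)}\int_0^1w(x,v)f(v)\,dv,\qquad y=(I-\gamma T)^{-1}z=\sum_{k\ge0}(\gamma T)^kz .
\]
The effect of a node of type $v$ on the rest of the population is
\begin{equation}\label{eq:h}
h(v)=\int_0^1\big((I-\gamma T)^{-1}f_v\big)(x)\,dx,\qquad f_v(x)=\gamma(x)\frac{w(x,v)}{g(x)}\big(y(v)-(Ty)(x)\big).
\end{equation}
In the notation of \citet{LL}, $y=H_{\rm root}$, $h=H_{\rm rest}$ and $y+h=H_{\rm full}$. Set
\begin{gather*}
\sigma^2_{n,N}=\Big(1-\frac nN\Big)\Var y(\xi_1)+\frac nN\Var\big(y(\xi_1)+h(\xi_1)\big),\\
L_S=\frac1n\sum_{i\in S}\big(y(\xi_i)-\E y(\xi_1)\big)+\frac1N\sum_{i=1}^N\big(h(\xi_i)-\E h(\xi_1)\big).
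\end{gather*}

\subsection{The central limit theorem}

\begin{theorem}[Linearization and CLT]\label{thm:clt}
Under Assumption~\ref{ass:A},
\begin{equation}\label{eq:lin}
\max_{\emptyset\ne S\subseteq[N]}\ |S|\;\E\big(\bar Y_S-\mu_N-L_S\big)^2\to0 .
\end{equation}
For any deterministic sets $S\subseteq[N]$ with $n=|S|\to\infty$ and $\liminf_N\sigma^2_{n,N}>0$,
\[
\frac{\sqrt n\,(\bar Y_S-\mu_N)}{\sigma_{n,N}}\Rightarrow N(0,1).
\]
\end{theorem}

The condition on $\sigma^2_{n,N}$ is (M5) of \citet{LL}. By Remark~\ref{rem:LL}, Theorem~\ref{thm:clt} therefore contains their Theorem~2.6, in both settings and at all sampling fractions.

\begin{remark}[Bounded average degree]
The expansion \eqref{eq:lin} fails without (A3). Take $w\equiv1$, $z\equiv1$, $\gamma\equiv1/2$ and $\rho=c/N$. Then $L_S=0$, while $Y_i=2-\one\{d_i=0\}$. These indicators are positively correlated, so $N\Var\bar Y_{[N]}\ge\Var Y_1\to e^{-c}(1-e^{-c})>0$.
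\end{remark}

\begin{remark}[The exponents in (A4)]
If $w(x,v)=g(x)g(v)$ and $\gamma$ is constant, then $h=\frac{\gamma}{1-\gamma}\,g\,(z-\int z\,d\pi)$. So $\int h^2$ is a multiple of $\int g\,(z-\int z\,d\pi)^2d\pi$, which H\"older's inequality bounds when $1/s+2/r\le1$. Condition (A4) is the strict form of this inequality.
\end{remark}

\subsection{Variance estimation and network-free inference}

Let $\hat\sigma_S^2=(n-1)^{-1}\sum_{i\in S}(Y_i-\bar Y_S)^2$. The validity of the $t$-interval, also due to \citet{LL}, extends to the present conditions.

\begin{corollary}[Studentized CLT]\label{cor:t}
Under Assumption~\ref{ass:A}, if $n\to\infty$ then $\hat\sigma_S^2-\Var y(\xi_1)\to0$ in probability. If also $n/N\to0$ and $\liminf_N\sigma^2_{n,N}>0$, then $\sqrt n(\bar Y_S-\mu_N)/\hat\sigma_S\Rightarrow N(0,1)$.
\end{corollary}

\section{Proof outline}\label{sec:proof-outline}

Assumption~\ref{ass:A} is in force from now on, and $C$ denotes a constant independent of $N$. Put
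\[
\kappa=(N-1)\rho,\qquad e_i=Y_i-y(\xi_i),\qquad W=\sum_{i=1}^N\big(e_i-h(\xi_i)\big).
\]
Here $\kappa$ is the mean degree. The goal is to show that $\E e_1^2\to0$ and $\Var W=o(N)$.

\subsection{Duality and the influence function}

Summing a solution of \eqref{eq:SAR} over the population is a linear functional, which can be represented by solving the transposed equation. Define the \emph{dual vector} $\beta$ and its mean-field version $b$ by
\begin{equation}\label{eq:duals}
\beta=\kappa D^{-1}\one+P\Gamma\beta,\qquad b=1/g+T(\gamma b).
\end{equation}
Both are given by Neumann series, and $\|b\|_\infty\le1/(c_0(1-\bar\gamma))$. The first equation reads $(D-A\Gamma)\beta=\kappa\one$. As $A$ is symmetric, transposing gives
\begin{equation}\label{eq:dual}
\sum_iu_i=\frac1\kappa\,\beta^\top(D-\Gamma A)u\qquad\text{for every vector }u .
\end{equation}
The same computation in type space writes $h$ as an integral over potential neighbors.

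\begin{lemma}[Influence function]\label{lem:h}
Let $\psi(v,x)=b(x)\big\{\gamma(x)y(v)-(y(x)-z(x))\big\}$. Then
\[
h(v)=\int_0^1w(v,x)\psi(v,x)\,dx\quad\text{for a.e. }v,\qquad\iint w|\psi|^r\le C .
\]
There is $q>2$, not depending on $N$, such that $\int|y|^q+\int|h|^q\le C$.
\end{lemma}

\subsection{The mean-field approximation}

For a random vector $u\in\mathbb R^N$ and $1\le p<\infty$, let
\[
\|u\|_p=\Big(\frac1{N\kappa}\,\E\sum_{i=1}^ND_i|u_i|^p\Big)^{1/p}.
\]
For a function $f$ of type, $f(\xi)$ denotes the vector with entries $f(\xi_i)$. The matrix $P$ is a contraction for this norm. Moreover $Pf(\xi)$ is close to $(Tf)(\xi)$, because the types of a node's neighbors are conditionally i.i.d. These two facts give the following.

\begin{proposition}[Laws of large numbers]\label{prop:mf}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\|Y\|_r+\|Z\|_r\le C$, and $\|e\|_p\to0$ for every $p<r$. Also $\E e_1^2\to0$.
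\item $\E\big[g(\xi_1)|\beta_1-b(\xi_1)|^p\big]\to0$ for every $p<\infty$.
\end{enumerate}
\end{proposition}

\subsection{Deleting one node}

A prime marks an object computed on the nodes $2,\dots,N$ after node $1$ is deleted. Thus $Y'$ solves $(D'-\Gamma'A')Y'=D'Z'$, and $W'=\sum_{j\ge2}(Y'_j-y(\xi_j)-h(\xi_j))$. We keep the same $\kappa$ in the definition \eqref{eq:duals} of $\beta'$, so that \eqref{eq:dual} holds for the smaller graph. Let $\chi_j=\one\{d'_j\ge1\}$.

\begin{lemma}[Deletion identity]\label{lem:del}
For every realization,
\[
\sum_{j\ge2}(Y_j-Y'_j)=\frac1\kappa\sum_{j\ge2}A_{1j}\Psi_j,\qquad\Psi_j=\beta'_j\big\{\gamma_jY_1-\chi_j(Y_j-Z_j)\big\}.
\]
\end{lemma}

Replacing $\beta'$, $Y$ and $\chi$ by their limits turns $\Psi_j$ into $\psi(\xi_1,\xi_j)$. The sum then has conditional mean $h(\xi_1)$ given $\xi_1$, by Lemma~\ref{lem:h}. One use of H\"older's inequality, with the exponents of (A4), justifies the replacement.

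\begin{proposition}[Deletion cost]\label{prop:cost}
$\E(W-W')^2\to0$.
\end{proposition}

\subsection{Reduction to a sum of independent terms}

It remains to pass from one node to the population, and from the population to the sample. The first bound below is a form of the network Efron--Stein inequality of \citet{LLS}, and the second uses only exchangeability. Bars denote averages over the indicated set.

\begin{lemma}[Two variance bounds]\label{lem:var}
$\Var W\le N\,\E(W-W')^2$, and $n\,\E(\bar e_S-\bar e_{[N]})^2\le2\,\E e_1^2$.
\end{lemma}

Since $\bar Y_S-\mu_N-L_S$ is the centered version of $W/N+(\bar e_S-\bar e_{[N]})$, these bounds give \eqref{eq:lin}. Lyapunov's theorem, applied to $L_S$, finishes the proof.

\section{Conclusion}\label{sec:conclusion}

The central limit theorem of \citet{LL} follows from a law of large numbers for the effect of a single node. Since that argument never asks all degrees to be typical at once, it answers their question of whether the logarithm can be dropped from the sparsity condition. It also addresses their question about moments of the degree profile: $2+\delta$ moments suffice when the input is bounded, or has enough moments, and $3+\delta$ suffice under their fourth-moment condition on the input.

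We have not tracked rates of convergence, and we have not revisited their bounds on the bias $\mu_N-\int y$ or their results on regression. A limit theorem for bounded average degree would require a different variance formula.

\section*{Appendix}

Appendix~\ref{app:notation} records four elementary facts. Appendices~\ref{app:h}--\ref{app:clt} prove the statements of Section~\ref{sec:proof-outline} in order, ending with Theorem~\ref{thm:clt}. Appendix~\ref{app:svar} proves Corollary~\ref{cor:t}.

\appendix
\numberwithin{equation}{section}

\section{Notation and conventions}\label{app:notation}

Constants $C$ may depend on the constants of Assumption~\ref{ass:A} and on any fixed exponent in use. Note that (A4) forces $r>2$. By (A3), we may assume $c_0(N-2)\rho\ge1$. Write
\[
g_1=g(\xi_1),\qquad R=\frac{D_1}{\kappa g_1}.
\]
A random vector $u$ is \emph{equivariant} if it is computed from $(\xi,A)$ by a rule that commutes with relabeling the nodes. The vectors $Y$, $\beta$, $f(\xi)$ and $Pf(\xi)$ are examples. For such $u$, exchangeability gives
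\begin{equation}\label{eq:norm}
\|u\|_p^p=\kappa^{-1}\E\big[D_1|u_1|^p\big]=\E\big[g_1R\,|u_1|^p\big].
\end{equation}

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item \emph{Type space.} The probability measure $w(x,v)\,dx\,dv$ is symmetric, with both marginals $\pi$. Hence $T$ is symmetric with respect to $\pi$ and, by Jensen's inequality, is a contraction on each $L^p(\pi)$, $1\le p\le\infty$. In particular $\|y\|_{L^r(\pi)}\le K/(1-\bar\gamma)$. By (A2), $dx\le d\pi/c_0$.

\item \emph{Neighbors.} Given $\xi_1$, the pairs $(\xi_j,A_{1j})$, $j\ge2$, are i.i.d., so $d_1$ is $\mathrm{Bin}(N-1,\rho g_1)$. Given also the first row of $A$, the types of the neighbors of node $1$ are i.i.d.\ with density $w(\xi_1,\cdot)/g_1$.

\item \emph{Degrees.} For every fixed real $t$, positive or negative,
\[
\E[R^t\mid\xi_1]\le C,\qquad\E[(R-1)^2\mid\xi_1]\le\frac1{c_0\kappa}.
\]
To see this, condition on $\xi_1$ and let $m=\kappa g_1\ge1$ be the mean of $d_1$. The second bound holds because $|D_1-m|\le|d_1-m|$ and $\Var d_1\le m$. For $t>0$, use $R\le1+d_1/m$ and $\E e^{d_1/m}\le\exp\{m(e^{1/m}-1)\}\le e^{e-1}$. For $t<0$, use $R\ge1/m$ and the Chernoff bound $\P(d_1\le m/2)\le e^{-m/8}$, which give $\E R^t\le2^{|t|}+m^{|t|}e^{-m/8}\le C$.

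It follows that $\|f(\xi)\|_p\le C\|f\|_{L^p(\pi)}$, and that $\|\cdot\|_p$ is the $L^p$ norm of a measure with total mass $\E[g_1R]\le C$.

\item \emph{Contraction.} By Jensen's inequality and the symmetry of $A$,
\[
\sum_iD_i|(Pu)_i|^p\le\sum_{i,j}A_{ij}|u_j|^p\le\sum_jD_j|u_j|^p .
\]
Thus $\|Pu\|_p\le\|u\|_p$ for every random vector $u$. Summing the Neumann series, both $\|(I-\Gamma P)^{-1}u\|_p$ and $\|(I-P\Gamma)^{-1}u\|_p$ are at most $\|u\|_p/(1-\bar\gamma)$.
\end{enumerate}

\section{The influence function}\label{app:h}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
\emph{The formula.} For $u\in L^1(\pi)$, the symmetry of $T$ and \eqref{eq:duals} give
\[
\int b\,(u-\gamma Tu)\,d\pi=\int u\,\big(b-T(\gamma b)\big)\,d\pi=\int u\,dx .
\]
Since $\iint|f_v|\,d\pi\,dv\le2\|y\|_{L^1(\pi)}$, we have $f_v\in L^1(\pi)$ for a.e.\ $v$. Take $u=(I-\gamma T)^{-1}f_v$. Then $h(v)=\int bf_v\,d\pi$, which is the claimed formula because $\gamma Ty=y-z$.

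\emph{The moments.} As $b$ is bounded, $|\psi(v,x)|\le C(|y(v)|+|y(x)|+|z(x)|)$, so $\iint w|\psi|^r\le C$ by (F1). By (A4) we can fix $q>2$ with $(q-1)/s+q/r\le1$. Then $q\le r$, so $\int|y|^q\le C$. Jensen's inequality in $x$, followed by H\"older's inequality for the probability measure $w\,dx\,dv$, gives
\[
\int|h|^q\le\iint w(v,x)\,g(v)^{q-1}|\psi(v,x)|^q\,dx\,dv\le\|g\|_{L^s(\pi)}^{q-1}\Big(\iint w|\psi|^r\Big)^{q/r}\le C .\qedhere
\]
\end{proof}

\section{The mean-field approximation}\label{app:mf}

\begin{proof}[Proof of Proposition~\ref{prop:mf}]
\emph{Step 1: one step of the walk.} For $f\in L^2(\pi)$, let $\Delta f=Pf(\xi)-(Tf)(\xi)$. We claim that
\[
\E\big[D_1(\Delta f)_1^2\bigm|\xi_1,d_1\big]\le T(f^2)(\xi_1).
\]
If $d_1\ge1$, then by (F2), $(\Delta f)_1$ is a centered average of $d_1$ i.i.d.\ terms of variance at most $T(f^2)(\xi_1)$. If $d_1=0$, the left side is $(Tf)(\xi_1)^2$, and Jensen's inequality applies. By \eqref{eq:norm} and (F1), it follows that
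\begin{equation}\label{eq:onestep}
\|\Delta f\|_2^2\le\frac{\|f\|^2_{L^2(\pi)}}{c_0\kappa}.
\end{equation}

\emph{Step 2: the responses.} By (F3) and (F4), the norms $\|Z\|_r$, $\|Y\|_r$ and $\|e\|_r$ are bounded. Subtracting $y=z+\gamma Ty$ from \eqref{eq:SAR} gives
\[
(I-\Gamma P)e=\Gamma\,\Delta y ,
\]
so $\|e\|_2\to0$ by (F4) and \eqref{eq:onestep}. Interpolation gives $\|e\|_p\to0$ for all $p<r$.

\emph{Step 3: the dual vector.} The vector $a=\kappa D^{-1}\one$ has first entry $1/(g_1R)$. Hence $\|a\|_p^p=\E(g_1R)^{1-p}\le C$ for every $p\ge1$, by (A2) and (F3), and so $\|\beta\|_p\le C$ by (F4). Subtracting the two equations in \eqref{eq:duals} gives
\[
(I-P\Gamma)\big(\beta-b(\xi)\big)=\big(a-(1/g)(\xi)\big)+\Delta(\gamma b).
\]
The last term tends to zero in $\|\cdot\|_2$ by \eqref{eq:onestep}. For the other, the Cauchy--Schwarz inequality and (F3) give
\[
\|a-(1/g)(\xi)\|_2^2=\E\frac{(R-1)^2}{g_1R}\le\frac1{c_0}\E\big[|R-1|\,(1+R^{-1})\big]\le C\kappa^{-1/2}.
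\]
So $\|\beta-b(\xi)\|_2\to0$ by (F4). Interpolation gives $\|\beta-b(\xi)\|_p\to0$ for all $p<\infty$.

\emph{Step 4: removing the weight $R$.} Let $u$ be equivariant and $1\le p<t$. By H\"older's inequality and (F3),
\[
\E\big[g_1|u_1|^p\big]\le\big(\E\big[g_1R|u_1|^t\big]\big)^{p/t}\big(\E\big[g_1R^{-p/(t-p)}\big]\big)^{1-p/t}\le C\|u\|_t^p .
\]
Taking $u=\beta-b(\xi)$ proves (b). Taking $u=e$ and $p=2<t<r$, and using $g_1\ge c_0$, gives $\E e_1^2\to0$ and completes (a).
\end{proof}

\section{Deleting one node}\label{app:del}

\begin{proof}[Proof of Lemma~\ref{lem:del}]
Let $u=(Y_j-Y'_j)_{j\ge2}$. By \eqref{eq:SAR} on the two graphs, for $j\ge2$,
\begin{align*}
\big((D'-\Gamma'A')u\big)_j&=D'_j(Y_j-Z_j)-\gamma_j\sum_{k\ge2}A_{jk}Y_k\\
&=(D'_j-D_j)(Y_j-Z_j)+\gamma_jA_{1j}Y_1 .
\end{align*}
Now $D_j-D'_j=A_{1j}\chi_j$. Apply \eqref{eq:dual} on the smaller graph.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
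Write $\psi_j=\psi(\xi_1,\xi_j)$. By Lemma~\ref{lem:del}, $W-W'=e_1+E_1+E_2$, where
\[
E_1=\frac1\kappa\sum_{j\ge2}A_{1j}\psi_j-h(\xi_1),\qquad E_2=\frac1\kappa\sum_{j\ge2}A_{1j}(\Psi_j-\psi_j).
\]
We know that $\E e_1^2\to0$.

\emph{The term $E_1$.} Given $\xi_1$, the $N-1$ summands $A_{1j}\psi_j$ are i.i.d., with mean $\rho h(\xi_1)$ by Lemma~\ref{lem:h}. So $E_1$ is conditionally centered, and $\E E_1^2\le\kappa^{-1}\iint w\psi^2\to0$.

\emph{The term $E_2$.} Let $\P_*$ be the law conditioned on $A_{12}=1$, so that $\E_*X=\rho^{-1}\E[A_{12}X]$. Put $p=2s/(s-1)$; condition (A4) says exactly that $p<r$. By the Cauchy--Schwarz inequality over the neighbors of node $1$, then exchangeability, then H\"older's inequality,
\begin{align*}
\E E_2^2&\le\frac1{\kappa^2}\,\E\Big[d_1\sum_{j\ge2}A_{1j}(\Psi_j-\psi_j)^2\Big]=\E_*\Big[\frac{d_1}\kappa(\Psi_2-\psi_2)^2\Big]\\
&\le\big(\E_*(d_1/\kappa)^s\big)^{1/s}\big(\E_*|\Psi_2-\psi_2|^p\big)^{2/p}.
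\end{align*}
To estimate the two factors, we record how $\P_*$ acts on each graph.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{The full graph.} If $u$ is equivariant and $t\ge1$, then
\[
\E_*|u_2|^t=\E_*|u_1|^t=\kappa^{-1}\E\big[d_1|u_1|^t\big]\le\|u\|_t^t .
\]
In particular $\E_*(d_1/\kappa)^s\le\E(g_1R)^{s+1}\le C\int g^s\,d\pi\le C$, which bounds the first factor. By Proposition~\ref{prop:mf}(a), the variables $Y_1,Y_2,Z_2$ are bounded in $L^r(\P_*)$, and $e_1,e_2\to0$ in $L^p(\P_*)$.

\item \emph{The smaller graph.} If $X\ge0$ is a function of $(\xi_2,\dots,\xi_N,A')$, then integrating out $\xi_1$ and $U_{12}$ gives $\E_*X=\E[g(\xi_2)X]$. The smaller graph follows the same model with $N-1$ nodes, and $\beta'$ is $(N-1)/(N-2)$ times its dual vector. So Proposition~\ref{prop:mf}(b), applied to that model, shows that $\beta'_2-b(\xi_2)\to0$ in $L^t(\P_*)$ for every $t<\infty$. The same is true of the indicator $1-\chi_2$, since
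\[
\P_*(\chi_2=0)=\int(1-\rho g)^{N-2}\,d\pi\le e^{-c_0(N-2)\rho}\to0 .
\]
\end{enumerate}
Finally,
\begin{align*}
\Psi_2-\psi_2={}&\big(\beta'_2-b(\xi_2)\big)\big\{\gamma_2Y_1-\chi_2(Y_2-Z_2)\big\}\\
&+b(\xi_2)(1-\chi_2)(Y_2-Z_2)+b(\xi_2)(\gamma_2e_1-e_2).
\end{align*}
Recall that $b$ is bounded. The last term tends to zero in $L^p(\P_*)$ by (i). Each of the first two is a variable bounded in $L^r(\P_*)$ times one that tends to zero in every $L^t(\P_*)$, $t<\infty$. As $p<r$, they too tend to zero in $L^p(\P_*)$, by H\"older's inequality. Hence $\E E_2^2\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:clt}}\label{app:clt}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
\emph{The population.} Both $W$ and $W'$ are square integrable, by Lemma~\ref{lem:h} and the bound $|Y_i|,|Y'_i|\le\max_j|Z_j|/(1-\bar\gamma)$. Let $\F_j$ be generated by the $\xi_i$ and $U_{ik}$ with $i,k\le j$, and let $\Pi_jX=\E[X\mid\F_j]-\E[X\mid\F_{j-1}]$, an orthogonal projection in $L^2$. Let $W^{(j)}$ be defined like $W'$, with node $j$ deleted in place of node $1$. The variables revealed at step $j$, namely $\xi_j$ and $(U_{ij})_{i<j}$, are independent of $(\F_{j-1},W^{(j)})$. Thus $\Pi_jW^{(j)}=0$, and
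\[
\Var W=\sum_{j=1}^N\E(\Pi_jW)^2=\sum_{j=1}^N\E\big(\Pi_j(W-W^{(j)})\big)^2\le\sum_{j=1}^N\E(W-W^{(j)})^2 .
\]
By exchangeability, each term on the right equals $\E(W-W')^2$.

\emph{The sample.} We have $\bar e_S-\bar e_{[N]}=\sum_ic_ie_i$ with $c_i=\one\{i\in S\}/n-1/N$. Here $\sum_ic_i=0$ and $\sum_ic_i^2=1/n-1/N$. Since $e$ is exchangeable,
\[
\E(\bar e_S-\bar e_{[N]})^2=\big(\E e_1^2-\E e_1e_2\big)\sum_ic_i^2\le\frac{2\,\E e_1^2}n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
\emph{Linearization.} From the definitions of $e$ and $W$,
\[
\bar Y_S-\frac1n\sum_{i\in S}y(\xi_i)-\frac1N\sum_{i=1}^Nh(\xi_i)=\frac WN+\big(\bar e_S-\bar e_{[N]}\big).
\]
Centering the left side gives $\bar Y_S-\mu_N-L_S$. So by Lemma~\ref{lem:var} and $n\le N$,
\[
n\,\E(\bar Y_S-\mu_N-L_S)^2\le2\,\E(W-W')^2+4\,\E e_1^2 .
\]
The right side does not involve $S$, and it tends to zero by Propositions~\ref{prop:mf} and~\ref{prop:cost}. This is \eqref{eq:lin}.

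\emph{Normal limit.} Write $\sqrt n\,L_S=\sum_{i=1}^NX_i$, where $X_i$ collects the terms in $\xi_i$. The $X_i$ are independent and centered, and
\[
\sum_i\Var X_i=\Var y(\xi_1)+\frac{2n}N\Cov\big(y(\xi_1),h(\xi_1)\big)+\frac nN\Var h(\xi_1)=\sigma^2_{n,N}.
\]
With $q>2$ from Lemma~\ref{lem:h},
\[
\sum_i\E|X_i|^q\le Cn^{q/2}\big(n^{1-q}+N^{1-q}\big)\le Cn^{1-q/2}\to0 .
\]
As $\sigma_{n,N}$ is bounded away from zero, Lyapunov's theorem gives $\sqrt n\,L_S/\sigma_{n,N}\Rightarrow N(0,1)$. By \eqref{eq:lin}, we may replace $L_S$ by $\bar Y_S-\mu_N$.
\end{proof}

\section{Variance estimation}\label{app:svar}

\begin{proof}[Proof of Corollary~\ref{cor:t}]
Let $\tilde\sigma_S^2$ be the sample variance of the i.i.d.\ variables $y(\xi_i)$, $i\in S$. Their moments of order $q>2$ are bounded uniformly in $N$, so $\tilde\sigma_S^2-\Var y(\xi_1)\to0$ in probability by the weak law of large numbers for triangular arrays. The sample standard deviation is a seminorm, so
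\[
\E(\hat\sigma_S-\tilde\sigma_S)^2\le\frac n{n-1}\,\E e_1^2\to0 .
\]
This proves the first claim. If $n/N\to0$, then $\sigma^2_{n,N}-\Var y(\xi_1)\to0$, because $y$ and $h$ are bounded in $L^2$. The second claim follows from Theorem~\ref{thm:clt} and Slutsky's lemma.
\end{proof}

\end{document}
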